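\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the Milton--Nguyen bounds on the volume fraction
of two-phase planar elastic bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bounds of Milton and Nguyen on the volume fraction in a planar body made of
two isotropic elastic phases are derived from one pointwise identity and the
Cauchy--Schwarz inequality. The identity writes a two-parameter combination of
the energy, the determinant of the stress and the determinant of the
displacement gradient as a weighted sum of squares. The weights factor, and are
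nonnegative on a rectangle of parameters. Its corners give all the bounds,
previously obtained by two different methods, together with necessary and
sufficient conditions for equality.
\end{abstract}

\section{Introduction}

Suppose that a body is made of two known materials and that we can load it and
observe it only at its surface. How much of each material does it contain?
Estimates from a single loading were given by Kang, Seo and Sheen \cite{KSS} for
conductivity and by Alessandrini, Morassi and Rosset \cite{AMR} for elasticity,
among others. Explicit estimates have come from the theory of composites. Milton
\cite{M12} obtained them for special boundary conditions. Kang, Kim and Milton
\cite{KKM} allowed general boundary conditions in planar conductivity, using the
translation method of Murat and Tartar \cite{MT} and Lurie and Cherkaev
\cite{LC}.

Planar elasticity was treated by Milton and Nguyen \cite{MN}, whose arXiv
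numbering we follow. They first translate the complementary energy and solve a
constrained minimization problem (their Theorem 3.1), and then study equality by
a convexity argument (their Theorem 4.2). Their main result, Theorem 5.1, also
uses the determinant of the displacement gradient and comes from their method of
splitting. Four partial energies are introduced and two are eliminated. This
leaves five half-planes, and an examination of triples of their normals supplies
the multipliers that remove the last two unknowns. The first argument was later
applied to shallow shells \cite{KMW}, and the second to complex conductivity
\cite{TM} and to breakdown criteria \cite{B}. We know of no later simplification
of the elastic proof.

Here all three theorems are deduced from the identity \eqref{id}, without
minimization, elimination or a search through cases. Section~\ref{s:bound}
contains the identity and the resulting bound, Section~\ref{s:att} reads off
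when it is attained, and Section~\ref{s:corners} substitutes four pairs of
parameter values to recover the statements of \cite{MN}, one of which has a
misprint. Two ingredients are borrowed. The use of the Cauchy--Schwarz
inequality in each phase is taken from the method of splitting. Forming a
nonnegative quadratic form with the help of null-Lagrangians is the idea of the
translation method; for its use with determinants in planar elasticity see
Allaire and Kohn \cite{AK} and Cherkaev and Gibiansky \cite{CG}. What we add is
the factorization in \eqref{pq}, which makes the right combinations visible at
once.

As in \cite{MN}, the inequalities also restrict the pairs of average stress and
average strain in a periodic composite. That set of pairs was determined by
Milton, Serkov and Movchan \cite{MSM} when one phase is void. We do not address
whether the bounds describe it completely for two elastic phases.

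\section{Preliminaries}

Let the body occupy a smooth bounded domain $\Omega\subset\mathbb R^2$, and write
$\av{\cdot}$ for the average over $\Omega$. Phase $i=1,2$ has indicator function
$\chi_i$, volume fraction $f_i=\av{\chi_i}>0$, bulk modulus $\kappa_i>0$ and
shear modulus $\mu_i>0$, with $\chi_1+\chi_2=1$. Put
$\kappa=\chi_1\kappa_1+\chi_2\kappa_2$, $\mu=\chi_1\mu_1+\chi_2\mu_2$, and
\begin{equation}
\kappa^*=\max\{\kappa_1,\kappa_2\},\qquad \mu^*=\max\{\mu_1,\mu_2\},\qquad
\mu_*=\min\{\mu_1,\mu_2\}.
\end{equation}
The displacement is $u\in H^1(\Omega;\mathbb R^2)$, the strain $\eps$ is the
symmetric part of $\nabla u$, and the stress $\sigma$ is symmetric and
divergence free.

A $2\times2$ matrix $M$ has the antisymmetric, bulk and shear components
\begin{equation}
M_a=\frac{M_{12}-M_{21}}{\sqrt2},\qquad M_b=\frac{M_{11}+M_{22}}{\sqrt2},\qquad
M_s=\frac{(M_{11}-M_{22},\,M_{12}+M_{21})}{\sqrt2}.
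\end{equation}
These are orthonormal coordinates, and $2\det M=M_a^2+M_b^2-|M_s|^2$. Hooke's
law reads $\sigma_b=2\kappa\eps_b$, $\sigma_s=2\mu\eps_s$. So, with
$F_0=(\nabla u)_a$,
\begin{equation}\label{three}
\begin{aligned}
\sigma\cdot\eps&=2\kappa\eps_b^2+2\mu|\eps_s|^2,\\
\det\sigma&=2\kappa^2\eps_b^2-2\mu^2|\eps_s|^2,\\
4\det\nabla u&=2\eps_b^2-2|\eps_s|^2+2F_0^2.
\end{aligned}
\end{equation}

The bounds involve the averages $\sigma_0=\av\sigma$, $\eps_0=\av\eps$ and
\begin{equation}
E=\av{\sigma\cdot\eps},\qquad a=\av{\det\sigma},\qquad
c=\av{\det\nabla u}-\tfrac12\av{F_0}^2 .
\end{equation}
These can be measured at the boundary, a fact which motivates the bounds but is
not used in proving them. Indeed, the divergence theorem gives $\sigma_0$,
$\av{\nabla u}$ and $E$ in terms of $u$ and the traction $\sigma n$. For simply
connected $\Omega$ it also gives $\int_\Omega\det\nabla u=\oint u_1\,du_2$ and
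$\int_\Omega\det\sigma=\oint\psi_1\,d\psi_2$, where $\psi_k$ is a stream
function for the $k$th row of $\sigma$, so that $d\psi_k=(\sigma n)_k\,ds$ on
$\partial\Omega$. Finally, let
\begin{equation}
A_{ib}=2\kappa_i\av{\chi_i\eps_b}^2,\qquad
A_{is}=2\mu_i|\av{\chi_i\eps_s}|^2 .
\end{equation}
When the relevant moduli differ these are measurable as well, since Hooke's law
gives, for $\{i,k\}=\{1,2\}$,
\begin{equation}
\av{\chi_i\eps_b}=\frac{\av{\sigma_b}-2\kappa_k\av{\eps_b}}{2(\kappa_i-\kappa_k)},
\qquad
\av{\chi_i\eps_s}=\frac{\av{\sigma_s}-2\mu_k\av{\eps_s}}{2(\mu_i-\mu_k)}.
\end{equation}

\section{Bounds obtained by factorization using the null-Lagrangians
$\det\sigma$ and $\det\nabla u$}\label{s:bound}

Add the three lines of \eqref{three} with the weights $1-\beta t$, $-\beta$ and
$t$, where $t$ and $\beta$ are real numbers. In phase $i$ the result is
\begin{equation}\label{id}
(1-\beta t)\,\sigma\cdot\eps-\beta\det\sigma+4t\det\nabla u
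=2tF_0^2+2p_i\eps_b^2+2q_i|\eps_s|^2,
\end{equation}
where
\begin{equation}\label{pq}
\begin{aligned}
p_i&=(1-\beta t)\kappa_i-\beta\kappa_i^2+t=(\kappa_i+t)(1-\beta\kappa_i),\\
q_i&=(1-\beta t)\mu_i+\beta\mu_i^2-t=(\mu_i-t)(1+\beta\mu_i).
\end{aligned}
\end{equation}
The factors show that $t$, $p_i$ and $q_i$ are all nonnegative on the rectangle
\begin{equation}\label{rect}
0\le t\le\mu_*,\qquad -1/\mu^*\le\beta\le1/\kappa^*.
\end{equation}
Now average \eqref{id} over $\Omega$ and use the Cauchy--Schwarz inequalities
\begin{equation}\label{cs}
\av{F_0^2}\ge\av{F_0}^2,\qquad
2\av{\chi_i\eps_b^2}\ge\frac{A_{ib}}{\kappa_if_i},\qquad
2\av{\chi_i|\eps_s|^2}\ge\frac{A_{is}}{\mu_if_i}.
\end{equation}
Moving $2t\av{F_0}^2$ to the left, we arrive at the following bound.

\begin{theorem}\label{t:bound}
For every $(t,\beta)$ in the rectangle \eqref{rect},
\begin{equation}\label{bound}
(1-\beta t)E-\beta a+4tc\ \ge\ \sum_{i=1}^2\frac1{f_i}
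\left(\frac{p_iA_{ib}}{\kappa_i}+\frac{q_iA_{is}}{\mu_i}\right).
\end{equation}
\end{theorem}

\section{The attainability condition for \eqref{bound}}\label{s:att}

The difference of the two sides of \eqref{bound} is the sum of the gaps in
\eqref{cs}, multiplied by $2t$, $p_i$ and $q_i$. A gap vanishes exactly when the
field concerned is constant (almost everywhere) on the set over which it is
averaged. This settles the case of equality.

\begin{theorem}\label{t:att}
Equality holds in \eqref{bound} if and only if $tF_0$ is constant in $\Omega$
and, for $i=1,2$, both $p_i\eps_b$ and $q_i\eps_s$ are constant in phase $i$.
\end{theorem}

For example, let $\chi_1$ depend only on $x_1$, and take
\begin{equation}\label{lam}
u=(g(x_1),0),\qquad g'=\frac1{\kappa+\mu},\qquad
\sigma=\diag\Big(1,\frac{\kappa-\mu}{\kappa+\mu}\Big).
\end{equation}
This laminate is in equilibrium, $F_0=0$, and $\eps$ is constant in each phase.
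It therefore attains \eqref{bound} for all $(t,\beta)$.

\section{The bounds at the corners}\label{s:corners}

The two corners with $t=\mu_*$ give the main theorem of \cite{MN}.

\begin{theorem}\label{t:main}
For all values of the moduli,
\begin{equation}\label{b1}
\begin{split}
4c\kappa_1\kappa_2\ge{}&-\frac{\kappa_1\kappa_2(a+E(\mu_1+\mu_2))}{\mu_1\mu_2}
+\frac{A_{1b}\kappa_2(\kappa_1+\mu_1)(\kappa_1+\mu_2)}{f_1\mu_1\mu_2}\\
&+\frac{A_{2b}\kappa_1(\kappa_2+\mu_1)(\kappa_2+\mu_2)}{f_2\mu_1\mu_2},
\end{split}
\end{equation}
with equality if and only if $F_0$ is constant in $\Omega$ and $\eps_b$ is
constant in each phase. If $\kappa_1>\kappa_2$ and $\mu_j>\mu_k$, where
$\{j,k\}=\{1,2\}$, then also
\begin{equation}\label{b2}
\begin{split}
4c\kappa_1\kappa_2\ge{}&\frac{\kappa_2(a+E(\mu_k-\kappa_1))}{\mu_k}
+\frac{A_{js}\kappa_2(\kappa_1+\mu_j)(\mu_j-\mu_k)}{f_j\mu_1\mu_2}\\
&+\frac{A_{2b}(\kappa_1-\kappa_2)(\kappa_2+\mu_k)}{f_2\mu_k},
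\end{split}
\end{equation}
with equality if and only if $F_0$ is constant in $\Omega$, $\eps_s$ is constant
in phase $j$, and $\eps_b$ is constant in phase $2$.
\end{theorem}

\begin{proof}
At $(t,\beta)=(\mu_*,-1/\mu^*)$ we have
\[
q_1=q_2=0,\qquad p_i=\frac{(\kappa_i+\mu_1)(\kappa_i+\mu_2)}{\mu^*}>0,
\]
and at $(t,\beta)=(\mu_k,1/\kappa_1)$ we have
\[
p_1=q_k=0,\qquad p_2=\frac{(\kappa_2+\mu_k)(\kappa_1-\kappa_2)}{\kappa_1}>0,
\qquad q_j=\frac{(\mu_j-\mu_k)(\kappa_1+\mu_j)}{\kappa_1}>0.
\]
Multiplied by $\kappa_1\kappa_2/\mu_*$, the bound \eqref{bound} is \eqref{b1} in
the first case and \eqref{b2} in the second. Theorem~\ref{t:att} gives the
conditions for equality.
\end{proof}

The three inequalities of \cite[Theorem 5.1]{MN} are \eqref{b1} and the cases
$j=1$ and $j=2$ of \eqref{b2}. In the last of these the arXiv version divides
$A_{2s}$ by $f_1$ instead of $f_2$. This is a misprint: the argument there gives
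$f_2$, and the printed form fails for the laminate \eqref{lam} with $f_1<f_2$,
which has $A_{2s}>0$ and attains \eqref{b2}.

The two corners with $t=0$ give the translation bounds of \cite{MN}; only a
change of notation is needed. Regard a symmetric matrix $M$ as the vector
$(M_b,M_s)\in\mathbb R^3$, and put
\begin{equation}
S=\tfrac12\diag(\kappa^{-1},\mu^{-1},\mu^{-1}),\quad T=\diag(1,-1,-1),\quad
L=S-\alpha T,\quad e_0=\eps_0-\alpha T\sigma_0 .
\end{equation}
Let $S_i$ and $L_i$ be the values of $S$ and $L$ in phase $i$.

\begin{theorem}\label{t:trans}
If $\kappa_1\ne\kappa_2$, $\mu_1\ne\mu_2$ and
$-1/(2\mu^*)\le\alpha\le1/(2\kappa^*)$, then
\begin{equation}\label{b3}
\begin{split}
E-\sigma_0\cdot\eps_0\ge{}&2\alpha(a-\det\sigma_0)\\
&+\frac{(S_1-S_2)^{-2}}{f_1f_2}(\eps_0-\av S\sigma_0)\cdot
\big[(f_2L_1+f_1L_2)e_0-L_1L_2\sigma_0\big],
\end{split}
\end{equation}
with equality if and only if $L\sigma$ is constant in each phase. For
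$\alpha=-1/(2\mu^*)$ this means that $\sigma_b$ is constant in each phase and
$\sigma_s$ is constant in the phase of smaller shear modulus. For
$\alpha=1/(2\kappa^*)$ it means that $\sigma_s$ is constant in each phase and
$\sigma_b$ is constant in the phase of smaller bulk modulus.
\end{theorem}

\begin{proof}
Take $(t,\beta)=(0,2\alpha)$, so that
$L_i=\frac12\diag(p_i/\kappa_i^2,\,q_i/\mu_i^2,\,q_i/\mu_i^2)$. With
$m_i=\av{\chi_i\sigma}/f_i$, the bound \eqref{bound} reads
\[
E-2\alpha a\ge\sum_i f_i\,m_i\cdot L_im_i
=\sigma_0\cdot e_0+f_1f_2(m_1-m_2)\cdot(L_1m_1-L_2m_2),
\]
because $\sigma_0=\sum f_im_i$, $e_0=\sum f_iL_im_i$ and $f_1+f_2=1$. The same
relations and $\eps_0=\sum f_iS_im_i$ give
\begin{align*}
\eps_0-\av S\sigma_0&=f_1f_2(S_1-S_2)(m_1-m_2),\\
(f_2L_1+f_1L_2)e_0-L_1L_2\sigma_0&=f_1f_2(S_1-S_2)(L_1m_1-L_2m_2),
\end{align*}
since the matrices are diagonal and $L_1-L_2=S_1-S_2$. As
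$\sigma_0\cdot e_0=\sigma_0\cdot\eps_0-2\alpha\det\sigma_0$, we have \eqref{b3}.
The conditions for equality are those of Theorem~\ref{t:att}.
\end{proof}

Theorem 3.1 of \cite{MN} asserts the weaker of the two endpoint cases of
\eqref{b3}, and their Theorem 4.2 describes equality in these two cases.

\begin{remark}
When $\mu_1\ne\mu_2$, no other combination of the lines of \eqref{three} gives
anything more by this argument. For $P(z)=x_2z^2+x_1z+x_0$,
\[
x_2\det\sigma+x_1\,\sigma\cdot\eps+4x_0\det\nabla u
=2P(0)F_0^2+2P(\kappa)\eps_b^2-2P(-\mu)|\eps_s|^2 .
\]
If the weights are nonnegative in both phases, then $P(-\mu_*)\le0\le P(0)$, so
$P(z)=(z+t)\ell(z)$ with $0\le t\le\mu_*$ and $\ell$ affine. Moreover
$\ell(-\mu^*)\ge0$ and $\ell(\kappa^*)\ge0$. Hence $P$ is a nonnegative multiple
of $(z+t)(1-\beta z)$ with $(t,\beta)$ in \eqref{rect}. Since both sides of
\eqref{bound} are affine in $t$ and in $\beta$ separately, the four corners
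imply all the other cases.
\end{remark}

\begin{remark}
Multiplying \eqref{bound} by $f_1f_2$ gives an inequality of degree at most two
in $f_1$, and this is how boundary data confine the volume fraction. For
periodic fields in a composite one has $E=\sigma_0\cdot\eps_0$, $a=\det\sigma_0$
and $c=\det\eps_0$ (see \cite[Section 13.3]{M02}). Then \eqref{bound} is a
restriction on the pair $(\sigma_0,\eps_0)$ for given $f_1$.
\end{remark}

\end{document}
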